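\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conc}[thm]{Conclusion}

\def\Z{\mathbb Z}
\def\Fp{\mathbb F_p}
\def\Fq{\mathbb F_q}
\def\Aut{\mathrm{Aut}}
\def\Stab{\mathrm{Stab}}
\def\supp{\mathrm{supp}}
\def\mult{\mathrm{mult}}

\begin{document}
\title[Eigenvalues of linear multiplicity in arc-transitive graphs]{On eigenvalues of linear multiplicity in arc-transitive graphs of a general valency over a general field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\geq 3$. We construct an infinite family of finite connected $3$-arc-transitive graphs of valency $d$ whose nullity, over every field, is at least a fixed positive proportion of the number of vertices. This proves, with the best possible order of growth, the conjecture of Poto\v{c}nik, Spiga and Verret that the nullity of arc-transitive graphs of a given valency is unbounded. More generally, we show that an eigenvalue whose multiplicity is unbounded among connected $d$-regular graphs has linear multiplicity in a family of symmetric covers of any given vertex-transitive graph of valency $d$. In characteristic $p$ these eigenvalues are all the elements of $\overline{\mathbb F}_p$. In characteristic zero they are the eigenvalues other than $\pm d$ of the finite graphs of maximal degree at most $d$.
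\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a finite graph with $|X|$ vertices, $k$ a field and $A_X$ the adjacency operator on the $k$-valued functions on the vertices of $X$. For $\lambda\in k$ put
\[\mult_k(X,\lambda)=\dim_k\ker(A_X-\lambda).\]
The number $\mult_k(X,0)$ is the {\it nullity} of $X$ over $k$. An {\it $s$-arc} is a non-backtracking walk of length $s$. The graph $X$ is {\it $s$-arc-transitive} if $\Aut(X)$ is transitive on its $s$-arcs, and {\it arc-transitive} if this holds for $s=1$.

Connected regular graphs of large nullity are easy to build, by linking together many copies of a small graph which carries a null vector. This destroys the symmetry, and it is less clear what can happen if the graph is required to be arc-transitive. The question was studied by Poto\v{c}nik, Spiga and Verret \cite{PSV1}, who conjectured that for every valency $d\geq3$ and every prime $p$ there are connected arc-transitive graphs of valency $d$ with arbitrarily large nullity over $\Fp$. Families in which the nullity is linear in the number of vertices are of particular interest, since they produce arc-transitive groups with exponentially large vertex stabilizers \cite{PSV2}, \cite{HPV}.

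If $d$ is composite, one gets linear nullity by blowing up each vertex of an arc-transitive graph of smaller valency to a set of vertices with the same neighbors. This is impossible if $d$ is prime, or if $2$-arc-transitivity is required, since a connected graph of either kind in which two vertices have the same neighbors is $K_{d,d}$. For $d=3$ and $k=\mathbb F_2$, linear families were found for the eigenvalue $0$ in \cite{PSV1}, \cite{PSV2} and for the eigenvalue $1$ in \cite{HPV}. We also recall recent work of Verret and Xia \cite{VX}, which we quote from memory, showing that the multiplicities of $0$ and $\pm1$ are unbounded among cubic arc-transitive graphs. This gives the case $d=3$ of the conjecture.

Here we obtain linear multiplicity for every valency, every field, and every eigenvalue whose multiplicity is unbounded among connected regular graphs of that valency. The vertex stabilizer can be prescribed as well.

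\subsection{Overview and main results}
The first result concerns the eigenvalue $0$, where one family serves for all fields.

\begin{thm}\label{thm:A}
Let $d\geq 3$. There are a constant $c_d>0$ and infinitely many finite connected $3$-arc-transitive graphs $X$ of valency $d$ such that
\[\mult_k(X,0)\geq c_d|X|\qquad\text{for every field }k.\]
\end{thm}

The general statement requires two definitions.

\begin{defn}\label{def:allowed}
Let $d\geq3$. An element $\lambda$ of a field $k$ is $d$-allowed if one of the following holds:
\begin{enumerate}
\item $k$ has characteristic $p>0$ and $\lambda$ is algebraic over $\Fp$.
\item $k$ has characteristic zero, $\lambda\neq\pm d$, and $\lambda$ is an eigenvalue of a finite graph of maximal degree at most $d$.
\end{enumerate}
\end{defn}

\begin{defn}\label{def:sym}
Let $Y_0$ be a finite connected graph of valency $d$ and let $G_0\leq\Aut(Y_0)$ be vertex-transitive. We call $(Y_0,G_0)$ a transitive pair of valency $d$. A symmetric cover of $(Y_0,G_0)$ is a connected regular cover of $Y_0$, finite or infinite, to which every element of $G_0$ lifts.
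\end{defn}

The lifted group is vertex-transitive and has the same vertex stabilizers as $G_0$. It is transitive on $s$-arcs whenever $G_0$ is.

\begin{thm}\label{thm:B}
Let $d\geq3$, let $k$ be a field and let $\lambda\in k$. The following are equivalent:
\begin{itemize}
\item[(1)] The numbers $\mult_k(X,\lambda)$ are unbounded as $X$ runs over the finite connected graphs of valency $d$.
\item[(2)] The element $\lambda$ is $d$-allowed.
\item[(3)] For every transitive pair $(Y_0,G_0)$ of valency $d$ there are $c>0$ and finite symmetric covers $X$ of $(Y_0,G_0)$, with $|X|$ arbitrarily large, such that $\mult_k(X,\lambda)\geq c|X|$.
\end{itemize}
\end{thm}

Both theorems are deduced in Section \ref{sec:4} from a statement on infinite graphs. We call a graph {\it periodic} if $\Z^r$, for some $r\geq1$, acts on it freely with finitely many orbits of vertices. An eigenvalue of a periodic graph which has a finitely supported eigenfunction is known as a flat band (see \cite{SY}).

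\begin{thm}\label{thm:C}
Let $(Y_0,G_0)$ be a transitive pair of valency $d\geq 3$, let $g\geq3$, and let $\lambda_i\in k_i$ for $1\leq i\leq l$ be $d$-allowed elements of arbitrary fields. Then $(Y_0,G_0)$ has a symmetric cover $X$ with the following properties:
\begin{itemize}
\item[(1)] The girth of $X$ is at least $g$.
\item[(2)] The group of deck transformations of $X\to Y_0$ is infinite and virtually abelian. In particular, $X$ is periodic.
\item[(3)] For each $i$ there is a non-zero finitely supported $k_i$-valued function $h_i$ on $X$ with $A_Xh_i=\lambda_ih_i$.
\end{itemize}
\end{thm}

\begin{proof}[Outline of the proof]
In Proposition \ref{prop:edge} we show that a $d$-allowed $\lambda$ has an eigenfunction on a finite $d$-regular graph which vanishes at both ends of an edge $e$. Passing to a common cover, we may take this graph to be a symmetric cover $Y$ of $(Y_0,G_0)$. On any cover of $Y$, the pullback of the eigenfunction can be cut along the lifts of $e$. We therefore need an infinite symmetric cover which falls into finite pieces when these lifts are removed. Since the symmetries move $e$, we arrange this for all the edges of $Y$ at once (Theorem \ref{thm:cover}). To do so we label the edges of $Y$ by the Coxeter generators of an affine symmetric group, which is infinite although every proper subset of its generators generates a finite group. The details are in Section \ref{sec:3}.
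\end{proof}

We record where the ingredients come from. Common covers of regular graphs are constructed as by Angluin and Gardiner \cite{AG}, whose theorem is a special case of that of Leighton \cite{Le}. The graph in Lemma \ref{lem:charp} is built by a matching argument of the kind used in Leighton's proof. The facts on the affine symmetric group are classical \cite[Section 8.3]{BB}. Quotients in which given subgroups of infinite index become finite are known in much greater generality from Dehn filling, by the work of Agol, Groves and Manning \cite[Appendix]{Ag}; see also Olshanskii \cite{Ol} for a related result on actions of free groups. Theorem \ref{thm:cover} is an elementary statement of this type, in which the quotient is infinite and virtually abelian. In the opposite direction, Nachmias \cite{Na} showed that the regular hyperbolic tilings, which are arc-transitive, have no square-summable eigenfunctions at all.

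\subsection{Notations and preliminaries}\label{sec:Not}
Graphs are simple. We also use auxiliary {\it multigraphs}, which may have multiple edges but no loops; their adjacency operators count edges with multiplicity. A {\it $\lambda$-eigenfunction} is a non-zero function $f$ on the vertices with $Af=\lambda f$. For an edge $e$ of $Y$, we write $Y-e$ for the graph obtained by deleting $e$ and keeping its ends.

A {\it covering} $\pi:X\to Y$ is a surjective map of multigraphs which is bijective on the edges at each vertex. The pullback $f\mapsto f\circ\pi$ commutes with the adjacency operators. So does the pushforward of finitely supported functions, given by $\pi_*h(y)=\sum_{\pi(x)=y}h(x)$. A cover of a graph is again a graph, and its girth is at least that of the base.

Let $(Y_0,G_0)$ be a transitive pair of valency $d$. We denote by $T$ the universal cover of $Y_0$, which is the $d$-regular tree, and we fix a vertex $o$ of $T$. Let $F_0$ be the group of deck transformations of $T\to Y_0$ and let $G\leq\Aut(T)$ be the group of all lifts of elements of $G_0$. Then $F_0$ is a finitely generated free group which acts freely on $T$, and $G/F_0=G_0$. The symmetric covers of $(Y_0,G_0)$ are the graphs $N\backslash T$, where $N\leq F_0$ is normal in $G$. The group $G/N$ acts vertex-transitively on $N\backslash T$.

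We use the following two classical theorems.

\begin{thm}\label{thm:classical}~
\begin{enumerate}
\item (K\H{o}nig) The edges of a finite bipartite multigraph of valency $d$ can be colored by $d$ colors so that each vertex lies on exactly one edge of each color.
\item (Mader \cite{Ma}, see \cite[Lemma 3.3.3]{GR}) A finite connected vertex-transitive graph of valency $d$ remains connected after the deletion of any $d-1$ edges.
\end{enumerate}
\end{thm}

\section{Eigenfunctions which vanish on an edge}\label{sec:2}

\subsection{Common covers}
We need the theorem of Angluin and Gardiner with control at one vertex, so we include the proof.

\begin{lem}\label{lem:common}
Let $Z_1$ and $Z_2$ be finite connected multigraphs of valency $d$, let $v_i$ be a vertex of $Z_i$, and let $\beta$ be a bijection from the edges at $v_1$ to the edges at $v_2$. Then there are a finite connected multigraph $Z$, a vertex $z$ of $Z$ and coverings $\pi_i:Z\to Z_i$ such that $\pi_i(z)=v_i$ and $\pi_2(e)=\beta(\pi_1(e))$ for every edge $e$ at $z$.
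\end{lem}

\begin{proof}
Let $B_i$ be the bipartite double cover of $Z_i$ and let $b_i$ be a vertex above $v_i$. Color the edges of $B_1$ and $B_2$ as in Theorem \ref{thm:classical}(1). After renaming the colors of $B_2$, we may assume that the bijection induced by $\beta$ between the edges at $b_1$ and at $b_2$ preserves colors.

Each color $c$ defines an involution $x\mapsto x^c$ without fixed points on the vertices of $B_i$. Form a multigraph on the pairs $(x_1,x_2)$, where $x_i$ is a vertex of $B_i$, by joining $(x_1,x_2)$ and $(x_1^c,x_2^c)$ with one edge for each color $c$. Let $Z$ be the connected component of $z=(b_1,b_2)$. The maps $Z\to B_i\to Z_i$ are bijective on the edges at each vertex, and they are surjective because $Z_i$ is connected. They induce $\beta$ at $z$ by the choice of colors.
\end{proof}

\begin{lem}\label{lem:symcommon}
Let $(Y_0,G_0)$ be a transitive pair of valency $d$, let $g\geq 3$, and let $Z_1,\dots,Z_l$ be finite connected multigraphs of valency $d$. Then $(Y_0,G_0)$ has a finite symmetric cover of girth at least $g$ which covers every $Z_i$.
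\end{lem}

\begin{proof}
Repeated use of Lemma \ref{lem:common} gives a finite connected common cover of $Y_0,Z_1,\dots,Z_l$. It has the form $F_1\backslash T$ with $F_1$ of finite index in $F_0$. Only finitely many non-trivial elements of $F_0$ move $o$ by a distance less than $g$. As $F_0$ is residually finite, $F_1$ has a subgroup $F_2$ of finite index which contains none of them.

Let $F$ be the intersection of the $G$-conjugates of $F_2$. It is normal and of finite index in $G$, and $F\backslash T$ covers $F_1\backslash T$. Since $F$ is normal and $G$ is vertex-transitive, a non-trivial element of $F$ moves every vertex of $T$ by a distance at least $g$. Hence the girth of $F\backslash T$ is at least $g$.
\end{proof}

\subsection{Realizing the allowed eigenvalues}
From now on $d\geq3$.

\begin{defn}
An element $\lambda\in k$ has property $(E_d)$ if some finite connected multigraph of valency $d$ has a $k$-valued $\lambda$-eigenfunction which vanishes at both ends of an edge.
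\end{defn}

\begin{exmpl}\label{ex:Kdd}
The eigenvalue $0$ and the graph $K_{d,d}$.
\end{exmpl}
Let $u,u',u''$ be distinct vertices on one side of $K_{d,d}$. The function with value $1$ at $u$, value $-1$ at $u'$ and value $0$ elsewhere is a $0$-eigenfunction over every field. It vanishes at both ends of each edge at $u''$, so $0$ has property $(E_d)$.

\begin{prop}\label{prop:edge}
Every $d$-allowed element has property $(E_d)$.
\end{prop}

We treat three cases in separate lemmas.

\begin{lem}\label{lem:charp}
If $k$ has characteristic $p$ and $\lambda\in k$ is algebraic over $\Fp$, then $\lambda$ has property $(E_d)$.
\end{lem}

\begin{proof}
Let $\Fq=\Fp(\lambda)$ and
\[S=\{x=(x_0,x_1,\dots,x_d)\in\Fq^{d+1}:\lambda x_0=x_1+\dots+x_d\}.\]
For $1\leq i\leq d$ the linear map $S\to\Fq^2$, $x\mapsto(x_0,x_i)$, is surjective, so all its fibers have the same size. We can therefore choose a bijection $\tau_i:S\to S$ such that
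\[(\tau_ix)_0=x_i,\qquad(\tau_ix)_i=x_0\qquad\text{for all }x\in S.\]
Join $(x,0)$ to $(\tau_ix,1)$ for every $x\in S$ and every $i$. This defines a multigraph of valency $d$ on $S\times\{0,1\}$.

Set $f(x,\epsilon)=x_0$. The value of $f$ at the $i$-th neighbor of $(x,\epsilon)$ is $x_i$; this is the first identity above if $\epsilon=0$ and the second if $\epsilon=1$. Hence $Af=\lambda f$. Now take $x=(0,0,1,-1,0,\dots,0)\in S$. The function $f$ vanishes at $(x,0)$ and at its first neighbor, and equals $1$ at its second neighbor. Its restriction to the connected component of $(x,0)$ is as required.
\end{proof}

\begin{lem}\label{lem:regular}
If $\lambda\neq\pm d$ is an eigenvalue of a finite connected graph $Z$ of valency $d$, then $\lambda$ has property $(E_d)$.
\end{lem}

\begin{proof}
Let $f$ be a $\lambda$-eigenfunction on $Z$. Suppose that $f$ is constant on the set of neighbors of each vertex. Then for adjacent vertices $u$ and $v$ we have $\lambda f(v)=df(u)$ and $\lambda f(u)=df(v)$, so $(\lambda^2-d^2)f(v)=0$. This forces $f=0$, a contradiction.

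Thus some vertex $v$ has neighbors $u,u'$ with $f(u)\neq f(u')$. Let $w$ be a third neighbor of $v$. Apply Lemma \ref{lem:common} with $Z_1=Z_2=Z$ and $v_1=v_2=v$, where $\beta$ interchanges the edges $vu$ and $vu'$ and fixes the others. The function $h=f\circ\pi_1-f\circ\pi_2$ satisfies $Ah=\lambda h$. It vanishes at both ends of the edge at $z$ which lies above $vw$. At the neighbor of $z$ which $\pi_1$ sends to $u$, its value is $f(u)-f(u')\neq0$.
\end{proof}

\begin{lem}\label{lem:irregular}
Let $Z$ be a finite connected graph of maximal degree at most $d$ which has a vertex of degree less than $d$. Then every eigenvalue of $Z$ has property $(E_d)$.
\end{lem}

\begin{proof}
Let $f$ be a $\lambda$-eigenfunction on $Z$. Take two copies $Z^+$ and $Z^-$ of $Z$. For each vertex $v$ of $Z$ add $d-\deg v$ new vertices, each joined to the two copies $v^+$ and $v^-$ of $v$. There is at least one new vertex, so the resulting graph is connected. Next take $d-1$ copies of this graph, and join the $d-1$ copies of each new vertex to one another. We obtain a connected graph of valency $d$.

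Define $h$ to be $f$ on each copy of $Z^+$, to be $-f$ on each copy of $Z^-$, and to be zero on the new vertices. At a new vertex the sum of the neighboring values is $f(v)-f(v)=0$. At the other vertices the equation $Ah=\lambda h$ is the equation for $f$. As $d-1\geq2$, there is an edge between two new vertices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
In positive characteristic this is Lemma \ref{lem:charp}. In characteristic zero, $\lambda$ is an eigenvalue of a connected graph of maximal degree at most $d$, and either Lemma \ref{lem:regular} or Lemma \ref{lem:irregular} applies.
\end{proof}

\section{Construction of a periodic cover}\label{sec:3}

Fix a transitive pair $(Y_0,G_0)$ of valency $d\geq3$, with $T$, $o$, $F_0$ and $G$ as in Section \ref{sec:Not}. In the next two subsections we also fix a finite symmetric cover $Y=F\backslash T$. Let $m$ be the number of edges of $Y$ and let $t=[G:F]$.

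\subsection{Labeling the edges by affine permutations}
Let $W$ be the group of permutations of $\Z$ which commute with $i\mapsto i+m$, acting on the right. It is isomorphic to $\Z^m\rtimes S_m$, so it is virtually abelian. For $j\in\Z/m\Z$ let $s_j\in W$ be the involution which interchanges $i$ and $i+1$ for all $i\equiv j \pmod m$ and fixes the other integers. Put
\[W_j=\langle s_i:i\neq j\rangle.\]
The group $W_j$ preserves the interval $\{j+1,\dots,j+m\}$, and an element of $W$ is determined by its values on this interval. Therefore
\begin{equation}\label{eq:Wj}
|W_j|\leq m!.
\end{equation}

\begin{defn}
Enumerate the edges of $Y$ in any order as $e_j$, $j\in\Z/m\Z$, and give every edge of $T$ above $e_j$ the label $s_j$. For vertices $x,y$ of $T$, let $\sigma(x,y)\in W$ be the product, from left to right, of the labels along the path from $x$ to $y$. For $\gamma\in F$ set $\varphi(\gamma)=\sigma(o,\gamma o)$.
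\end{defn}

Since the labels are involutions, any walk from $x$ to $y$ gives the same product as the path. The labels are also $F$-invariant. Thus
\[\sigma(x,y)\sigma(y,z)=\sigma(x,z),\qquad\sigma(\gamma x,\gamma y)=\sigma(x,y)\quad(\gamma\in F).\]
It follows that $\varphi:F\to W$ is a homomorphism, and that for every vertex $x$ of $T$,
\begin{equation}\label{eq:conj}
\varphi(\gamma)=\sigma(o,x)\,\sigma(x,\gamma x)\,\sigma(o,x)^{-1}.
\end{equation}

\begin{lem}\label{lem:infinite}
The group $\varphi(F)$ is infinite.
\end{lem}

\begin{proof}
For $i\geq0$ let $P_i$ be the image in $Y$ of the set of vertices $x$ of $T$ with $0\cdot\sigma(o,x)=i$. We show by induction on $i$ that $P_i$ contains all the vertices of $Y$.

The set $P_0$ contains the image of $o$. Suppose that $P_i$ is non-empty. The only labels which move $i$ are $s_{i-1}$ and $s_i$. Hence if $P_i$ contains one end of an edge other than $e_{i-1}$ and $e_i$, then it contains the other end. The graph $Y$ is vertex-transitive of valency at least $3$, so by Theorem \ref{thm:classical}(2) it remains connected after the deletion of these two edges. Thus $P_i$ contains all the vertices of $Y$. In particular it contains an end of $e_i$, and crossing a lift of $e_i$ shows that $P_{i+1}$ is non-empty.

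Consequently, for every $i\geq0$ the set $P_i$ contains the image of $o$. This means that there is $\gamma\in F$ with $0\cdot\varphi(\gamma)=i$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $e$ be any edge of $Y$ and let $D$ be a connected component of the preimage of $Y-e$ in $T$. Then $|\varphi(\Stab_F(D))|\leq m!$.
\end{lem}

\begin{proof}
Write $e=e_j$ and choose a vertex $x$ of $D$. If $\gamma\in F$ stabilizes $D$, then the path from $x$ to $\gamma x$ lies in $D$, so $\sigma(x,\gamma x)\in W_j$. By \eqref{eq:conj}, the group $\varphi(\Stab_F(D))$ lies in a conjugate of $W_j$, and \eqref{eq:Wj} gives the bound.
\end{proof}

\subsection{Restoring the symmetry}
The kernel of $\varphi$ depends on the enumeration of the edges and need not be normal in $G$. Because Lemma \ref{lem:finite} holds for every edge, we can pass to its normal core.

\begin{thm}\label{thm:cover}
There is a subgroup $N\leq F$, normal in $G$, such that $X=N\backslash T$ has the following properties:
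\begin{itemize}
\item[(1)] The group $G/N$ is infinite and virtually abelian.
\item[(2)] For every edge $e$ of $Y$, each connected component of the preimage of $Y-e$ in $X$ is a cover of $Y-e$ of degree at most $(m!)^t$. In particular it is finite.
\end{itemize}
\end{thm}

\begin{proof}
Let $g_1=1,g_2,\dots,g_t$ be representatives of $G/F$ and define
\[\Phi:F\to W^t,\qquad\Phi(\gamma)=\big(\varphi(g_1^{-1}\gamma g_1),\dots,\varphi(g_t^{-1}\gamma g_t)\big).\]
Let $N=\ker\Phi=\bigcap_a g_a(\ker\varphi)g_a^{-1}$. As $\ker\varphi$ is normal in $F$, the groups in this intersection are all of its $G$-conjugates. Hence $N$ is normal in $G$.

The group $F/N$ embeds in $W^t$, so it is virtually abelian. It surjects onto $\varphi(F)$, so it is infinite by Lemma \ref{lem:infinite}. Since it has finite index in $G/N$, this proves (1).

For (2), let $C$ be a component of the preimage of $Y-e$ in $X$. It is the image of a component $D$ of the preimage of $Y-e$ in $T$. Put $H=\Stab_F(D)$. An element of $F$ which sends some vertex of $D$ into $D$ lies in $H$, and $Y-e$ is connected. Therefore
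\[Y-e=H\backslash D,\qquad C=(H\cap N)\backslash D,\]
and the degree of $C\to Y-e$ is $[H:H\cap N]=|\Phi(H)|$.

Now $G$ acts on $Y$, and $g_a^{-1}D$ is a component of the preimage of $Y-g_a^{-1}e$. Its stabilizer in $F$ is $g_a^{-1}Hg_a$. Lemma \ref{lem:finite}, applied to the edge $g_a^{-1}e$, gives $|\varphi(g_a^{-1}Hg_a)|\leq m!$ for every $a$. Hence $|\Phi(H)|\leq(m!)^t$.
\end{proof}

\begin{prop}\label{prop:cut}
Let $X$ be as in Theorem \ref{thm:cover}, and let $f$ be a $\lambda$-eigenfunction on $Y$, over any field, which vanishes at both ends of an edge $e$. Then $X$ has a $\lambda$-eigenfunction $h$ with
\[|\supp\, h|\leq(m!)^t\,|\supp f|.\]
\end{prop}

\begin{proof}
Let $\tilde f$ be the pullback of $f$ to $X$ and let $C$ be a component of the preimage of $Y-e$. Define $h$ to be $\tilde f$ on $C$ and zero elsewhere. As $C$ covers $Y-e$, the function $h$ is non-zero, and Theorem \ref{thm:cover}(2) gives the bound on its support.

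An edge of $X$ with exactly one end in $C$ lies above $e$, so $\tilde f$ vanishes at both of its ends. If $x\in C$, then $h$ and $\tilde f$ therefore agree at $x$ and at all its neighbors, and $A_Xh(x)=\lambda h(x)$. If $x\notin C$, then $h$ vanishes at $x$ and at all its neighbors, and the same equation holds.
\end{proof}

\subsection{Periodic covers with prescribed flat bands}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:edge}, for each $i$ there is a finite connected multigraph $Z_i$ of valency $d$ with a $\lambda_i$-eigenfunction which vanishes at both ends of an edge. By Lemma \ref{lem:symcommon}, there is a finite symmetric cover $Y$ of $(Y_0,G_0)$ of girth at least $g$ which covers every $Z_i$. The pullback of the $i$-th eigenfunction to $Y$ is non-zero and vanishes at both ends of some edge of $Y$.

Let $X=N\backslash T$ be the cover of $Y$ given by Theorem \ref{thm:cover}. It is a symmetric cover of $(Y_0,G_0)$ of girth at least $g$. Its deck group $F_0/N$ has finite index in $G/N$, so it is infinite, finitely generated and virtually abelian. Proposition \ref{prop:cut} provides the functions $h_i$.
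\end{proof}

\section{Finite graphs with linear multiplicity}\label{sec:4}

\subsection{Passing to finite quotients}

\begin{lem}\label{lem:support}
If a finite vertex-transitive graph $X$ has a $\lambda$-eigenfunction over $k$ which is supported on $s$ vertices, then $\mult_k(X,\lambda)\geq|X|/s$.
\end{lem}

\begin{proof}
Among the translates of the eigenfunction under $\Aut(X)$, choose a basis $h_1,\dots,h_b$ of their span. Every vertex lies in the support of some translate, and hence in the support of some $h_j$. So $bs\geq|X|$.
\end{proof}

\begin{prop}\label{prop:quot}
Let $X=N\backslash T$ be a symmetric cover of $(Y_0,G_0)$ whose deck group is infinite and virtually abelian. Then there are finite symmetric covers $X_1,X_2,\dots$ of $(Y_0,G_0)$, with $|X_n|\to\infty$, such that the following hold:
\begin{itemize}
\item[(1)] If $X$ has a $\lambda$-eigenfunction over a field $k$ which is supported on a finite set $S$, then $\mult_k(X_n,\lambda)\geq|X_n|/|S|$ for all $n\geq n_0$, where $n_0$ depends only on $S$.
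\item[(2)] If the girth of $X$ is at least $g$, then so is the girth of $X_n$ for all large $n$.
\end{itemize}
\end{prop}

\begin{proof}
The group $G/N$ is finitely generated, infinite and virtually abelian. It therefore has a normal subgroup $L\simeq\Z^r$ of finite index, with $r\geq1$, which is contained in $F_0/N$. The subgroup $nL$ is characteristic in $L$, hence normal in $G/N$. Thus $X_n=nL\backslash X$ is a finite symmetric cover, and $|X_n|=n^r|X_1|$.

Let $S$ be a finite set of vertices of $X$. Since $L$ acts freely, only finitely many $a\in L$ satisfy $aS\cap S\neq\varnothing$. So $S$ injects into $X_n$ for all large $n$. For such $n$, the pushforward of a $\lambda$-eigenfunction supported on $S$ is a $\lambda$-eigenfunction supported on at most $|S|$ vertices, and (1) follows from Lemma \ref{lem:support}. For (2), take $S$ to be a ball of radius $g$ and use the vertex-transitivity of $X_n$.
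\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $Y=Y_0=K_{d,d}$ and $G_0=\Aut(K_{d,d})$. This group is transitive on $3$-arcs, so every symmetric cover is $3$-arc-transitive. Here $m=d^2$ and $t=2(d!)^2$. Let $X$ be given by Theorem \ref{thm:cover}, and apply Proposition \ref{prop:cut} to the function of Example \ref{ex:Kdd}, using the same edge and the same component for all fields. We get $0$-eigenfunctions on $X$ with values in $\{0,1,-1\}$, whose support is independent of the field and has at most $2(m!)^t$ vertices. By Proposition \ref{prop:quot}, the graphs $X_n$ with $n\geq n_0$ satisfy the theorem with
\[c_d=\tfrac12\big((d^2)!\big)^{-2(d!)^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (1). Then $\lambda$ is an eigenvalue of a finite graph of valency $d$, and in particular it is algebraic over the prime field. In characteristic zero the multiplicities of $d$ and $-d$ can be computed over $\mathbb Q$, and they are at most $1$ for a connected graph of valency $d$ by the maximum principle. So $\lambda\neq\pm d$ in that case, and (2) holds.

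The implication from (2) to (3) is Theorem \ref{thm:C} followed by Proposition \ref{prop:quot}. Finally (3), applied to $K_{d,d}$, gives (1).
\end{proof}

\subsection{Some consequences}

\begin{conc}
Let $\lambda$ be a totally real algebraic integer. For every sufficiently large $d$ there are $c>0$ and infinitely many finite connected $3$-arc-transitive graphs $X$ of valency $d$ with $\mult_{\mathbb R}(X,\lambda)\geq c|X|$.
\end{conc}

\begin{proof}
By a theorem of Salez \cite{Sa}, every totally real algebraic integer is an eigenvalue of a finite tree. Hence $\lambda$ is $d$-allowed as soon as $d$ exceeds both $|\lambda|$ and the maximal degree of such a tree. Apply Theorem \ref{thm:B} to $K_{d,d}$.
\end{proof}

The sandpile group of a connected graph $X$ of valency $d$ is the torsion subgroup of the cokernel of $d-A_X$ over $\Z$.

\begin{conc}
For every $d\geq3$ and every prime $p$ there are $c>0$ and infinitely many finite connected $3$-arc-transitive graphs $X$ of valency $d$ whose sandpile group has $p$-rank at least $c|X|$.
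\end{conc}

\begin{proof}
The cokernel of $d-A_X$ has rank one, so the $p$-rank of its torsion subgroup is $\mult_{\Fp}(X,d)-1$. The element $d\in\Fp$ is $d$-allowed, and Theorem \ref{thm:B} applies.
\end{proof}

In characteristic zero, linear multiplicity is impossible if the girth tends to infinity. Indeed, the eigenvalue distribution then converges to the Kesten--McKay law, which has no atoms \cite{McK}, so every multiplicity is $o(|X|)$. This bound cannot be improved, even for very symmetric graphs.

\begin{conc}
Let $(Y_0,G_0)$ be a transitive pair of valency $d\geq3$, and let $\omega:\mathbb N\to(0,\infty)$ tend to infinity, however slowly. Then there is a sequence of finite symmetric covers $X^{(l)}$ of $(Y_0,G_0)$, with girth tending to infinity, such that for every field $k$ and every $d$-allowed $\lambda\in k$,
\[\mult_k(X^{(l)},\lambda)\geq\frac{|X^{(l)}|}{\omega(|X^{(l)}|)}\qquad\text{for all large }l.\]
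\end{conc}

\begin{proof}
Multiplicities do not change under field extensions, so it suffices to consider the $d$-allowed elements of $\overline{\mathbb Q}$ and of the fields $\overline{\mathbb F}_p$. Enumerate these as $\lambda_1,\lambda_2,\dots$. For each $l\geq 3$ apply Theorem \ref{thm:C} to $\lambda_1,\dots,\lambda_l$ with $g=l$, and let $s_l$ be the largest size of the support of one of the resulting eigenfunctions. Take $X^{(l)}$ to be a graph $X_n$ from Proposition \ref{prop:quot}, with $n$ so large that parts (1) and (2) of that proposition apply and $\omega(|X_n|)\geq s_l$.
\end{proof}

\begin{rem}
The constant $c_d$ obtained above is very small, and we have not determined the best one. In characteristic zero, Theorem \ref{thm:B} reduces the problem to deciding which numbers are eigenvalues of graphs of maximal degree at most $d$. We do not give an arithmetic description of this set for a fixed $d$.
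\end{rem}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, The virtual Haken conjecture, with an appendix by I. Agol, D. Groves and J. Manning,
\emph{Doc. Math.} Vol 18, 1045--1087 (2013).

\bibitem{AG} D. Angluin and A. Gardiner, Finite common coverings of pairs of regular graphs,
\emph{J. Combin. Theory Ser. B} Vol 30, 184--187 (1981).

\bibitem{BB} A. Bj\"{o}rner and F. Brenti, \emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer (2005).

\bibitem{GR} C. Godsil and G. Royle, \emph{Algebraic graph theory},
Graduate Texts in Mathematics 207, Springer (2001).

\bibitem{HPV} A. Hujdurovi\'{c}, P. Poto\v{c}nik and G. Verret, Three local actions in 6-valent arc-transitive graphs,
\emph{J. Graph Theory} Vol 99, 207--216 (2022).

\bibitem{Le} F. T. Leighton, Finite common coverings of graphs,
\emph{J. Combin. Theory Ser. B} Vol 33, 231--238 (1982).

\bibitem{Ma} W. Mader, Minimale $n$-fach kantenzusammenh\"{a}ngende Graphen,
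\emph{Math. Ann.} Vol 191, 21--28 (1971).

\bibitem{McK} B. D. McKay, The expected eigenvalue distribution of a large regular graph,
\emph{Linear Algebra Appl.} Vol 40, 203--216 (1981).

\bibitem{Na} A. Nachmias, Regular hyperbolic tilings have no $\ell^2$ eigenfunctions,
preprint, arXiv:2609.11857 (2026).

\bibitem{Ol} A. Yu. Olshanskii, On pairs of finitely generated subgroups in free groups,
\emph{Proc. Amer. Math. Soc.} Vol 143, 4177--4188 (2015).

\bibitem{PSV1} P. Poto\v{c}nik, P. Spiga and G. Verret, On the nullspace of arc-transitive graphs over finite fields,
\emph{J. Algebraic Combin.} Vol 36, 389--401 (2012).

\bibitem{PSV2} P. Poto\v{c}nik, P. Spiga and G. Verret, On the order of arc-stabilisers in arc-transitive graphs with prescribed local group,
\emph{Trans. Amer. Math. Soc.} Vol 366, 3729--3745 (2014).

\bibitem{SY} M. Sabri and P. Youssef, Flat bands of periodic graphs,
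\emph{J. Math. Phys.} Vol 64, 092101 (2023).

\bibitem{Sa} J. Salez, Every totally real algebraic integer is a tree eigenvalue,
\emph{J. Combin. Theory Ser. B} Vol 111, 249--256 (2015).

\bibitem{VX} G. Verret and B. Xia, preprint on unbounded eigenvalue multiplicities in cubic arc-transitive graphs.

\end{thebibliography}

\end{document}
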